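# Time-averaged and instantaneous spectra of a chaotically advected tracer with resetting forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive tracer is stirred by a random sine flow and reset to prescribed values in fixed regions. We prove that its time-averaged spectrum follows a power law $k^{-1-\zeta}$ with a definite amplitude, where $\zeta$ is the zero of a generalised Lyapunov exponent of the orbits that avoid these regions. The accepted estimate of $\zeta$, the ratio of escape rate to Lyapunov exponent, is always too large. A small diffusivity $D$ preserves the law above the diffusive scale and dissipates variance at a rate of order $D^{\zeta/2}$. Almost every snapshot has a strictly steeper spectrum than the time average. In an explicit example the time average is fractal although almost no snapshot is.

## I. Introduction

A tracer stirred by a smooth chaotic flow is drawn out into ever thinner filaments. When it is maintained by additive sources, its variance passes to small scales without loss and produces the Batchelor spectrum $\Gamma(k)\sim k^{-1}$ [1]. Cumulative forms of this law have been proved for stochastic Navier–Stokes flows [2] and, more recently, for strong alternating shears with deterministic sources [3,4].

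Pierrehumbert [5] found steeper spectra when the concentration is instead reset in certain regions. Neufeld, Haynes and Picard [6] traced this to the fractal interface between the different tracer values. They proposed $\Gamma\sim k^{-\gamma}$ with $\gamma=2-D_2$, where $D_2$ is a correlation dimension along a transect. Neglecting multifractality, they obtained
$$\gamma\approx1+\kappa/\lambda ,\tag{1}$$
with $\kappa$ the rate of escape into the resetting regions and $\lambda$ the Lyapunov exponent. For aperiodic flows they attributed the irregular scaling of single snapshots to incomplete sampling, which time averaging would repair.

Fluctuations of the stretching were included for decaying tracers by heuristic saddle-point arguments [7,8], and fractal patterns in random open flows were studied in [9]. Rigorous dimension formulae of Bowen's type [10] are available for hyperbolic systems and for random interval maps with holes [11]. These ideas suggest the exponent found below. The existing theorems do not apply to the sine flow, however, whose stretching directions are not confined to invariant cones. We know of no proof of a spectral law for this flow with resetting.

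In this article we give such a proof, for resetting regions of general shape, and show that (1) is a strict overestimate for the time-averaged spectrum. We then include diffusion. Finally we show that time averaging changes the exponent itself. A similar difference is known for random self-similar sets built with one random choice per generation (see [12]), where it follows from an explicit product formula. No such formula is available here, and we derive the difference from elliptic islands that the flow forms during rare episodes.

## II. The model

The flow on the unit torus alternates between horizontal and vertical sinusoidal shears, with period one. Tracing a particle $z=(x,y)$ backwards through the $n$th period gives the area-preserving map $z'=f_n(z)$,
$$y'=y+a\sin(2\pi x+\psi_n),\qquad x'=x+a\sin(2\pi y'+\phi_n).\tag{2}$$
All phases are independent and uniform. (In [6] the two shears share one phase. We use the standard version with two.) The backward orbit is $z_0=z$, $z_n=f_n(z_{n-1})$.

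Let $G$ be a finite union of disjoint simple closed $C^1$ curves. The closures of some of the regions they cut out are the resetting domains $\mathcal D_i$. At integer times the tracer in $\mathcal D_i$ is set to $c_i$, and these values are not all equal. Either value may be used on a shared boundary. Write $\mathcal D=\bigcup\mathcal D_i$ and let $K$ be its complement. We assume throughout that

1. $a>1/2$;
2. $K$ contains a circle $x=\text{const}$, and hence a vertical strip, which we call the free strip;
3. the area $|K|$ exceeds $1/4$.

The amplitude $a=0.6$ and the two stripes of width $\epsilon$ used in [6] qualify for every $\epsilon<3/8$.

Without diffusion, the stationary field just after resetting is $c(z)=c_i$, where $\mathcal D_i$ is the first domain met by $z_0,z_1,\dots$. The field $n$ periods earlier has the same law and is independent of $f_1,\dots,f_n$. The interface $\Sigma$ consists of the points with no neighbourhood on which $c$ is defined and constant. We characterise a snapshot by
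$$\mu(r)=\bigl|\{z:\operatorname{dist}(z,\Sigma)\le r\}\bigr|,\qquad S(u)=\int[c(z+u)-c(z)]^2dz,\qquad T(k)=\sum_{|\mathbf q|>k}|\hat c_{\mathbf q}|^2 .$$
A spectrum $k^{-\gamma}$ corresponds to $T\sim k^{1-\gamma}$. Brackets $\langle\cdot\rangle$ denote the average over the phases, which by the ergodic theorem is also the long-time average. The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on the model. Note that $S(u)\lesssim\mu(|u|)$.

Along one orbit, the arguments $\theta_1,\theta_2$ of the two sines in (2) are uniform and independent of each other and of earlier steps. With $b=2\pi a$, the step and its Jacobian are
$$z'=z+a(\sin\theta_2,\sin\theta_1),\qquad M=X(b\cos\theta_2)\,Y(b\cos\theta_1),\tag{3}$$
where $X(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ and $Y(t)=X(t)^{\mathsf T}$. Let $M_n$ be the Jacobian of $n$ steps, $I_n$ the indicator of $z_0,\dots,z_n\in K$, and $L>1$ a Lipschitz constant for all $f_n^{\pm1}$.

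By (3), $z_n$ is a random walk whose step has density $1/(\pi\sqrt{a^2-t^2})$ in each coordinate. Since $a>1/2$, one step enters any given $\mathcal D_i$ with probability $\gtrsim1$, and so ends in $K$ with probability at most some $p<1$. The step density is in $L^{3/2}$, so by Young's inequality $z_j$ has a bounded density for $j\ge3$.

Let $\rho(z)$ be the distance from $z$ to $G$. We write $\beta(z,r)$ for any sum of a bounded number of terms $\Pr\{\rho(z_j)\le Cr\}$ with bounded $j\ge0$. Then
$$\int\beta(z,r)\,dz\lesssim r,\qquad \langle\beta(z_j,r)\rangle\lesssim r\quad(j\ge3).\tag{4}$$
Averaging over one further step, or displacing $z$ by $O(r)$, gives a quantity bounded by another such sum.

## III. Results and discussion

**The exponent.** We first show that
$$\Lambda(s)=\lim_{n\to\infty}\frac1n\log\langle I_n|M_nu|^s\rangle\tag{5}$$
exists, is independent of $z\in K$ and $u\neq0$, and has a unique positive zero $\zeta$, which satisfies
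$$0<\zeta<\min(1,\kappa/\lambda),\qquad \kappa=-\Lambda(0),\quad\lambda=\Lambda'(0)>0.\tag{6}$$
Here $\kappa$ is the escape rate and $\lambda$ is the Lyapunov exponent conditioned on survival (compare [13]).

As in the theory of moment Lyapunov exponents [14], define
$$P\Phi(z,u)=\langle1_K(z')\,\Phi(z',Mu)\rangle .$$
Let $P_s$ be its restriction to functions that are even and homogeneous of degree $s\in\mathbb C$ in $u$. We regard these as bounded Borel functions of the state $(z,[u])\in\bar K\times\mathbb P^1$. The operator $P_s$ is entire in $s$ and preserves continuity.

The operator $P_s^2$ is compact. For a unit vector $v$, its kernel is the image of the measure $1_K(z_1)1_K(z_2)|M_2v|^s\,d\theta_1\cdots d\theta_4/(2\pi)^4$ under the analytic map $(\theta_1,\dots,\theta_4)\mapsto(z_2,[M_2v])$. This map has rank three somewhere. Indeed, if $\cos\theta_3\cos\theta_4\ne0$, the last two angles move $z_2$ in independent directions. The direction $[M_2v]$ is turned without moving $z_2$ by $\theta_1$ at $\cos\theta_1=0$ if $v_1\neq0$, and by $\theta_2$ at $\cos\theta_2=0$ if $v_1=0$. By analyticity the rank is three almost everywhere.

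Outside a set of arbitrarily small measure we can therefore change variables in finitely many charts, which serve for all initial states near a given one. The weight is continuous in $L^1$ as a function of the initial state, so the kernel is continuous in total variation. Hence $P_s^2$ maps bounded sets to equicontinuous sets.

Next we steer an orbit inside the free strip. If $\sin\theta_2=0$, then $x$ is unchanged. The period applies $X(\pm b)Y(t)$, with any $|t|\le b$, and shifts $y$ by $\pm a\sqrt{1-t^2/b^2}$. The two signs can be chosen freely. Two periods can thus produce $Y(t)$ or $X(b)Y(t)X(-b)$, and products of these matrices fill $SL_2(\mathbb R)$. Four periods can produce $Y(t)Y(-t)=1$ with any shift in $[0,2a]$. Every matrix, combined with every vertical shift, is therefore realised in an even number of periods. One step leads from any point to the strip, or from the strip to any point. It follows that every state in $K\times\mathbb P^1$ can be reached from every state without meeting $\mathcal D$ on the way.

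For real $s$, then, $P_s$ is positive and irreducible and has a compact power. By the Perron–Frobenius theorem for such operators [15], its spectral radius $e^{\Lambda(s)}$ is an algebraically simple eigenvalue. It has a continuous eigenfunction $h_s>0$ and an eigenmeasure $\nu_s$ of full support.

Suppose that $P_{s+it}\Phi=\omega e^{\Lambda(s)}\Phi$ with $|\omega|=1$ and $\Phi\ne0$. Integrating $e^{\Lambda(s)}|\Phi|\le P_s|\Phi|$ against $\nu_s$ shows that equality holds. Thus $\sigma=\Phi/h_s$ has constant modulus, and $\sigma(z',Mu)=\omega\sigma(z,u)$ for every step ending in $K$. Now use closed loops in the free strip:

- The two-period loop with matrix $1$ gives $\omega^2=1$.
- The even loops with arbitrary matrices then show that $\sigma$ is independent of $u$ there, so $t=0$.
- The one-period loop $\sin\theta_1=\sin\theta_2=0$ gives $\omega=1$.

Consequently $P_s$ has a spectral gap, and $P_{s+it}$ has spectral radius less than $e^{\Lambda(s)}$ for $t\ne0$. In particular (5) holds and $\Lambda$ is analytic. It is convex by Hölder's inequality.

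Clearly $\Lambda(0)\le\log p<0$. Given the two sines in (3), the signs of the cosines are independent and symmetric. Averaging over them gives
$$P|u_1|\ge|u_1|\,\bigl\langle1_K(z')\,b^2|\cos\theta_1\cos\theta_2|\bigr\rangle=4|u_1|\int_{[-a,a]^2}1_K(z+w)\,dw\ge4|K|\,|u_1| ,$$
where $u_1$ is the first component of $u$. Hence $\Lambda(1)\ge\log(4|K|)>0$. Moreover $\Lambda(-2)=\Lambda(0)$, because the integral of $|Mv|^{-2}$ over unit vectors is the same for all $M\in SL_2(\mathbb R)$. So $\Lambda$ is not affine and, being analytic, is strictly convex. This gives $\lambda>0$, a unique zero $\zeta\in(0,1)$ with $\Lambda'(\zeta)>0$, and $0=\Lambda(\zeta)>-\kappa+\lambda\zeta$. We have proved (6).

From now on $h=h_\zeta$ and $\nu=\nu_\zeta$, normalised so that
$$\langle I_n|M_nu|^\zeta\rangle\to h(z,u)\asymp|u|^\zeta,\qquad \nu(h)=1 .$$

**The dimension of the interface.** Put
$$U(z,r)=\Pr\{\operatorname{dist}(z,\Sigma)\le r\},\qquad Q(z,u)=\langle[c(z+u)-c(z)]^2\rangle .$$
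We prove that
$$U(z,r)\lesssim r^\zeta+\beta(z,r),\tag{7}$$
$$Q(z,u)\gtrsim|u|^\zeta\qquad(z\in K,\ |u|\text{ small}).\tag{8}$$

For a compact set $B\ni0$, let $|B|=\max_{u\in B}|u|$ and
$$V(z,B)=\liminf_{n\to\infty}\langle I_n|M_nB|^\zeta\rangle .$$
Then $V\asymp|B|^\zeta$ for $z\in K$, and Fatou's lemma gives $\langle1_K(z')V(z',MB)\rangle\le V(z,B)$. Since $\zeta<1$, the function $t^\zeta$ is subadditive. Thickening $B$ by $\varepsilon$ therefore raises $V$ by at most $C\varepsilon^\zeta$. This controls the nonlinearity of the map.

Let $z_n+B_n$ be the image of $z+B_0$ after $n$ steps, and put $V_n=I_nV(z_n,B_n)$. Write $\langle\cdot\rangle_n$ for the average conditional on those steps. The set $B_{n+1}$ lies within $C|B_n|^2$ of $MB_n$, so for $q>1$
$$m_n:=\langle V_{n+1}\rangle_n\le V_n+CV_n^2,\qquad\langle V_{n+1}^q\rangle_n\ge p^{1-q}m_n^q.\tag{9}$$
The second bound is Hölder's inequality, since $V_{n+1}\neq0$ with probability at most $p$.

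Take $q=\min(2,1/\zeta)$ and $W_n=V_n-C_0V_n^q$. Let $\tau$ be the first time at which $|B_n|>r_0$. We choose $C_0$ large and then $r_0$ small. The function $m-C_0p^{1-q}m^q$ increases for small $m$, so (9) gives $\langle W_{n+1}\rangle_n\le W_n-V_n^q$ for $n<\tau$. Also $W_n\ge V_n/2$ for $n\le\tau$. Let $B_0$ be the disc of radius $r<r_0$. Optional stopping, together with $q\zeta\le1$, yields
$$\Pr\{\tau<\infty,\ I_\tau=1\}\lesssim r^\zeta,\qquad\Bigl\langle\sum_{n<\tau}I_n|B_n|\Bigr\rangle\lesssim r^\zeta.\tag{10}$$

If $\rho(z_n)>|B_n|$ up to and including the first entry of $z_n$ into $\mathcal D$, a neighbourhood of the disc is reset to a single value. So the disc can meet $\Sigma$ only if $\rho(z_n)\le|B_n|$ at one of these times. The times $n\le2$ contribute $\beta(z,r)$. For $n\ge3$ we have $I_{n-3}=1$, and there are two cases. If $\tau\le n-3$, the first event in (10) occurs. Otherwise $\rho(z_n)\le L^3|B_{n-3}|$, which has conditional probability $\lesssim|B_{n-3}|$ by (4). Summing over $n$ with the second bound in (10) proves (7).

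For (8) we need two preliminary facts. First, if one point lies in $\mathcal D$ and another in $K$, their values differ with probability $\gtrsim1$. This is because the second point can enter a domain with a different value at its next step.

Second, $Q(z,u)\gtrsim|u|$ for $z\in K$ and small $u$. By the first fact we may assume $z+u\in K$. Fix a point of $\partial K$. It is reached from $z$ by four pairs of angles, with $|\cos\theta_j|\ge\sqrt{1-1/4a^2}$ and all combinations of signs. The four vectors $Mu$ span the plane. By compactness, one of them has a component $\gtrsim|u|$ normal to $\partial K$. For angles near this pair the new separation is $Mu+O(|u|^2)$, and so is transverse to $\partial K$. With probability $\gtrsim|u|$ the two points land on opposite sides of $\partial K$, and the first fact applies.

Now take $B_0=\{0,u\}$. Then $V=h$ and $Ph=h$, so $|m_n-V_n|\le CV_n^2$. By (9) with $q=2$, the process $V_n+C_0V_n^2$, stopped at $\tau$, is a bounded submartingale for large $C_0$ and small $r_0$. On $\{\tau=\infty\}$ it eventually vanishes. Hence
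$$\Pr\{\tau<\infty,\ I_\tau=1\}\gtrsim|u|^\zeta .$$
Stop the pair at $\tau$, or earlier if the second point enters $\mathcal D$. With probability $\gtrsim|u|^\zeta$ the first point has then stayed in $K$, while the second is either in $\mathcal D$ or at a distance between $r_0$ and $Lr_0$. By the two facts, their values differ with conditional probability $\gtrsim1$. This proves (8).

Integrating (7) and (8) gives
$$\langle\mu(r)\rangle\asymp r^\zeta,\qquad\langle S(u)\rangle\asymp|u|^\zeta.\tag{11}$$
The time-averaged number of boxes of side $r$ that meet $\Sigma$ is thus of order $r^{\zeta-2}$. Along transects, averaged over their position, it is of order $r^{-D_0}$ with $D_0=1-\zeta$.

**The time-averaged spectrum.** We now sharpen (11) to
$$\langle S(rv)\rangle\sim A(v)\,r^\zeta\quad(r\to0),\qquad\langle T(k)\rangle\sim A_0\,k^{-\zeta}\quad(k\to\infty).\tag{12}$$
Here $A_0>0$, the function $A$ is continuous and positive, and the first limit is uniform in the unit vector $v$. The method adapts Goldie's implicit renewal theory [16].

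Put $R=Q-PQ$ for $z\in\bar K$. If $\rho(z)>|u|$, then $Q(z,u)=\langle Q(z',\Delta)\rangle$, where $\Delta=Mu+O(|u|^2)$ is the new separation. When $z'\in\mathcal D$, the quantity $Q(z',\Delta)$ vanishes unless $\rho(z')\le L|u|$. When $z'\in K$, we use
$$|Q(z',\Delta)-Q(z',Mu)|\lesssim U(z'+Mu,\,C|u|^2).$$
Then (7) gives $|R|\lesssim|u|^{2\zeta}+\beta(z,|u|)$. This bound is trivial if $\rho(z)\le|u|$.

Replace $Q$ and $R$ by their even parts in $u$, which leaves $\langle S\rangle$ unchanged. Set $F=P^3Q$ and $\eta=\min(1,2\zeta)>\zeta$. By (4) and (7),
$$F-PF=P^3R,\qquad F\lesssim\min(1,|u|^\zeta),\qquad|P^3R|\lesssim\min(1,|u|^\eta).$$
Since $Q-F=R+PR+P^2R$ and $\int_{\mathcal D}Q\,dz\lesssim|u|$, we also have
$$\langle S(u)\rangle=\int_KF(z,u)\,dz+O(|u|^\eta).\tag{13}$$

Let $F_s(z,u)=\int_0^\infty F(z,tu)\,t^{-s-1}dt$, and let $R_s$ be the same transform of $P^3R$. Both are homogeneous of degree $s$, and $R_s$ is holomorphic for $0<\operatorname{Re}s<\eta$. For $0<\operatorname{Re}s<\zeta$ we have $F_s=(1-P_s)^{-1}R_s$. By the spectral properties of $P_s$,
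$$F_s-\frac{\nu(R_\zeta)}{\Lambda'(\zeta)}\,\frac{h}{\zeta-s}$$
extends holomorphically across the line $\operatorname{Re}s=\zeta$. Define
$$A(v)=\frac{\nu(R_\zeta)}{\Lambda'(\zeta)}\int_Kh(z,v)\,dz,\qquad g(t)=e^{\zeta t}\langle S(e^{-t}v)\rangle-A(v).$$
By (13), the Laplace transform of $g$ is holomorphic on a neighbourhood of the closed right half-plane. Further,
$$|\langle S(u)\rangle-\langle S(u')\rangle|\lesssim\langle\mu(|u-u'|)\rangle\lesssim|u-u'|^\zeta ,$$
so $g$ is bounded and uniformly continuous on $[0,\infty)$, and equicontinuous in $v$. Ingham's Tauberian theorem [17] states that a bounded, uniformly continuous function with such a transform tends to zero. This gives the first limit in (12), and $A>0$ by (11).

Finally, average the identity $S(u)=2\sum|\hat c_{\mathbf q}|^2(1-\cos2\pi\mathbf q\cdot u)$ over a centred isotropic Gaussian $u$. This gives
$$\sum\langle|\hat c_{\mathbf q}|^2\rangle\bigl(1-e^{-t|\mathbf q|^2}\bigr)\sim A_1t^{\zeta/2}\qquad(t\to0)$$
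with $A_1>0$. Karamata's Tauberian theorem for monotone densities [18] turns this into the second limit in (12). Taking $u$ along an axis gives the same law for transect spectra.

The time-averaged spectrum is therefore $\zeta A_0k^{-\gamma}$ on bands of any fixed relative width, with
$$\gamma=1+\zeta=2-D_0<1+\kappa/\lambda .\tag{14}$$
The relation between slope and dimension proposed in [6] holds exactly when the dimension is that of the averaged box count. Formula (1) results from replacing $\Lambda$ by its tangent at $s=0$.

**The effect of diffusion.** Let $c_D$ be the stationary field with diffusivity $D$, still reset at integer times, and let $\|\cdot\|$ be the $L^2$ norm. For small $D$ we prove
$$\langle\|c_D-c\|^2\rangle\lesssim D^{\zeta/2},\qquad\chi:=2D\int_0^1\langle\|\nabla c_D(t)\|^2\rangle\,dt\asymp D^{\zeta/2}.\tag{15}$$
By the triangle inequality, the first bound shows that $c_D$ obeys the spectral law (12) in the limit $k\to\infty$, $k\sqrt D\to0$.

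The value $c_D(z)$ is the Brownian average of the value of the first domain met by a noisy backward orbit $\tilde z_n$. A noisy step $\tilde f_j$ preserves area. By Gronwall's inequality $|\tilde f_j-f_j|\le C\sqrt D\,w_j$, where $w_j$ is the largest Brownian displacement in that period. For small $D$, a noisy step therefore ends in $K$ with probability at most some $\tilde p<1$. In this passage the brackets include the Brownian average.

Let $c_{[j]}(z)$ be the value obtained when only the first $j$ steps are noisy. Then $c_{[0]}=c$, and $c_{[j]}$ eventually equals the fully noisy value. With $\tilde I_j$ the survival indicator of the noisy orbit,
$$\Pr\{c_{[j]}(z)\ne c_{[j-1]}(z)\}\le\bigl\langle\tilde I_{j-1}\,U(f_j\tilde z_{j-1},\,C\sqrt D\,w_j)\bigr\rangle .$$
By (4) and (7), $\int U(z,r)^{1/\zeta}dz\lesssim r$. Hölder's inequality and area preservation bound the integral of the right side over $z$ by $C\tilde p^{\,(j-1)(1-\zeta)}D^{\zeta/2}$. Summing over $j$ and applying Jensen's inequality proves the first part of (15).

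Let $f^t$ and $\tilde f^t$ be the backward maps from time $t\le1$ to the preceding resetting. Then
$$\bigl\langle\|c_D\circ\tilde f^t-c\circ f^t\|^2\bigr\rangle\lesssim\langle\|c_D-c\|^2\rangle+\langle\mu(C\sqrt D\,w)\rangle\lesssim D^{\zeta/2}.\tag{16}$$
By the energy identity, the variance dissipated in a period is the space integral of the Brownian variance of $c_D\circ\tilde f^1$. (This is the fluctuation–dissipation relation of [19].) Thus (16) gives $\chi\lesssim D^{\zeta/2}$.

Conversely, by (8) the increments of $c\circ f^t$ over a vector $u$ have mean square $\gtrsim|u|^\zeta$. With (16) this implies
$$|u|\,\langle\|\nabla c_D(t)\|^2\rangle^{1/2}\ge C^{-1}|u|^{\zeta/2}-CD^{\zeta/4}.$$
Choosing $|u|$ to be a large fixed multiple of $\sqrt D$ completes the proof of (15).

**Single snapshots.** Returning to $D=0$, we prove that for some $\delta>0$
$$\Pr\{\mu(r)>r^{\zeta+\delta}\}\lesssim r^\delta.\tag{17}$$
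The Borel–Cantelli lemma on dyadic scales, and the Gaussian average used above, then show that almost surely
$$\mu(r)=O(r^{\zeta+\delta}),\qquad S(u)=O(|u|^{\zeta+\delta}),\qquad T(k)=O(k^{-\zeta-\delta}),\tag{18}$$
with random constants. The idea is to find a block of phases that is over-represented among the histories responsible for (12).

The two-step map considered earlier has rank three at some angles for which $z_1\in K$ and $z_2$ lies in the free strip. Since $\nu=\nu P^2$ has full support, $\nu$ dominates a multiple of Lebesgue measure on an open box $O\times J$. Here $O$ lies in the free strip and $J$ is an interval of directions. Put
$$Z_m=\int_{O\times J}I_m|M_mv|^\zeta\,dz\,dv .$$
Although $\langle Z_m\rangle\asymp1$, we claim that $Z_m$ is unbounded as $m$ and the phases vary.

Fix $(x^0,y^0)\in O$ and an angle $\theta$. Set $y^n=y^0+na\sin\theta$, and choose $\psi_n=\theta-2\pi x^0$ and $\phi_n=-2\pi y^n$. The points $(x^0,y^n)$ form an orbit in the free strip. In the moving coordinates $(\xi_1,\xi_2)=2\pi(x-x^0,\,y-y^n)$, every step is the same map,
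$$\xi_2'=\xi_2+b[\sin(\theta+\xi_1)-\sin\theta],\qquad\xi_1'=\xi_1+b\sin\xi_2'.$$
The origin is a fixed point with trace $2+b^2\cos\theta$. For $\cos\theta$ near $-3/b^2$ it is elliptic, with multiplier $\omega$ near $e^{2\pi i/3}$.

In a complex eigencoordinate, write the map as $w'=\omega w+\sum_{j+l\ge2}g_{jl}w^j\bar w^l$. Removing the quadratic terms leaves the following coefficient of $w^2\bar w$:
$$g_{21}+\frac{2g_{20}g_{11}}{1-\omega}+\frac{g_{20}g_{11}}{\omega^2-\omega}+\frac{|g_{11}|^2}{1-\bar\omega}+\frac{2|g_{02}|^2}{\omega^2-\bar\omega}.$$
The quadratic part of our map is $-\frac b2\sin\theta\;\xi_1^2\,(b,1)$, so $g_{02}\ne0$ at $\omega=e^{2\pi i/3}$. As $\omega$ approaches this value, the last term diverges and the others stay bounded. We can therefore fix $\theta$ so that the coefficient is nonzero and $\omega$ is not a root of unity. By Birkhoff's normal form theorem [20], for every $N$ there is then an analytic local coordinate in which
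$$w'=w\,e^{i\Omega(|w|^2)}+O(|w|^{N+1}),$$
with $\Omega$ a real polynomial and $\Omega'(0)\neq0$.

Start in the annulus $\varrho<|w|<2\varrho$, with $\varrho$ small, and take $m=\lceil\varrho^{-N/4}\rceil$. For $m$ steps $|w|$ stays of order $\varrho$, so $I_m=1$. In the coordinates $(\log|w|,\arg w)$, each Jacobian equals $Y(t_n)+O(\varrho^N)$, where the $t_n$ have one sign and size $\asymp\varrho^2$. Partial products of the $Y(t_n)$ have norm $O(m)$. Expanding the full product therefore gives $Y(\sum t_n)+O(m^3\varrho^N)$, and the error tends to zero with $\varrho$.

Each direction $v$ is uniformly transverse to the circles $|w|=\text{const}$ on a fixed fraction of the annulus. There $|M_mv|\gtrsim m\varrho^2$, with constants that may depend on $N$. Hence $Z_m\gtrsim\varrho^2(m\varrho^2)^\zeta$. For $N>8+8/\zeta$ this diverges as $\varrho\to0$, which proves the claim.

We now change measure, following an idea from the theory of directed polymers [21]. Given $z\in K$ and $u\ne0$, let $\Pr^*$ be the law of the phases with density $I_nh(z_n,M_nu)/h(z,u)$ on the first $n$ steps. These densities are consistent because $Ph=h$, and $(z_n,M_nu)$ remains a Markov chain.

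For a set $\mathcal A$ of phase blocks of length $m$, put $\Psi(z,u)=\langle1_{\mathcal A}I_mh(z_m,M_mu)\rangle$. The $\Pr^*$-probability that steps $n_0+1,\dots,n_0+m$ form a block in $\mathcal A$ is $P^{n_0}\Psi/h$. By the spectral gap, as $n_0\to\infty$ this converges uniformly to
$$\nu(\Psi)\ge C_1^{-1}\langle1_{\mathcal A}Z_m\rangle ,$$
where $C_1$ is independent of $m$ and $\mathcal A$.

Choose $m$ so that $\mathcal A=\{Z_m>3C_1\}$ is nonempty. Since $K$ is open, $Z_m$ is lower semicontinuous in the phases, so $\mathcal A$ has probability $p_*>0$. For a large fixed $n_0$, its $\Pr^*$-probability after $n_0$ steps is at least $2p_*$, whatever the initial state.

Divide $n=j(n_0+m)$ steps into $j$ equal intervals, and count the intervals that end with a block in $\mathcal A$. Under $\Pr$ the count is binomial with parameters $(j,p_*)$. Under $\Pr^*$ it dominates a binomial variable with parameters $(j,2p_*)$. Let $\mathcal E$ be the event that the count is at most $3jp_*/2$; it does not depend on $(z,u)$. Hoeffding's inequality bounds both $\Pr(\mathcal E^c)$ and $\Pr^*(\mathcal E)$ by $e^{-jp_*^2/2}$. Applying the second bound to two basis vectors $u$, we obtain for some $\varepsilon>0$, uniformly in $z$,
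$$\Pr(\mathcal E^c)\le e^{-\varepsilon n},\qquad\bigl\langle1_{\mathcal E}I_n\|M_n\|^\zeta\bigr\rangle\lesssim e^{-\varepsilon n}.\tag{19}$$

Enlarge $L$ so that the second derivative of the $n$-step map is at most $L^{2n}$. Take the largest such $n$ with $L^{2n}\le r^{\zeta-1}$. Since $\|M_n\|\ge1$, the disc of radius $r$ about $z$ is mapped into the disc of radius $2r\|M_n\|$ about $z_n$.

If the first disc meets $\Sigma$, there are two possibilities. Either $\rho(z_l)\le L^lr$ for some $l\le n$, which confines $z$ to an area $\lesssim L^nr$. Or $I_n=1$ and the second disc meets the interface of the earlier field, which is independent of the first $n$ steps. By (7), (4), area preservation and (19),
$$\langle1_{\mathcal E}\,\mu(r)\rangle\lesssim L^nr+r^\zeta e^{-\varepsilon n}.$$
Here $L^nr\le r^{(1+\zeta)/2}$ and $n\asymp\log(1/r)$. For small enough $\delta$, the right side is $\lesssim r^{\zeta+2\delta}$ and $\Pr(\mathcal E^c)\lesssim r^\delta$. Markov's inequality now gives (17).

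**A fractal average of non-fractal snapshots.** The gap can be as large as possible. Take $a=0.6$ and $K=\{|x|<0.13\}$, and split the complement into two adjacent stripes with different values. Since $|K|=0.26$, all the results above apply and $\zeta<1$.

Suppose that $z_0,z_1,z_2\in\bar K$. As $a<1-0.26$, both horizontal displacements have modulus at most $0.26$. The angles $\theta_2$ and $\theta_4$ that produce them therefore lie within $\arcsin(0.26/0.6)<0.45$ of $\pi\mathbb Z$. If $\psi_2=\pi/2$, then
$$\phi_2-\phi_1=\theta_4-\theta_2-b\cos2\pi x_1 .$$
The last term ranges over an interval of length $b(1-\cos0.26\pi)<1.2$. Modulo $\pi$, the right side thus lies in a fixed interval of length less than $4(0.45)+1.2=3<\pi$.

For $\phi_2-\phi_1$ outside this interval, no orbit stays in $\bar K$ for these two steps. By compactness the same is true for an open set of phases, and almost surely such a block occurs at some finite time in the past. The interface is then contained in finitely many preimages of $G$, and has finite length. Almost every snapshot has $\mu(r)\asymp r$, and $S(u)\asymp|u|$ for small horizontal $u$ because of the jump between the two stripes. This is the scaling of a $k^{-2}$ spectrum, while the time average has $\gamma=1+\zeta<2$.

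## IV. Summary and conclusions

We have determined the time-averaged spectrum of a tracer with resetting forcing in the random sine flow. Its slope is $\gamma=1+\zeta$, where $\Lambda(\zeta)=0$, and it lies strictly between the Batchelor value and the estimate (1). The law holds for $1\ll k\ll D^{-1/2}$. Diffusive dissipation vanishes like $D^{\zeta/2}$, which makes quantitative the picture of [6] in which variance is removed mainly by the resetting.

Time averaging and the small-scale limit do not commute. The averaged spectrum is carried by rare snapshots. By (17), an average over many fewer than $r^{-\delta}$ snapshots will, with high probability, fall short of the mean at scale $r$ by a power of $r$. A slope measured from a short record need not, therefore, be the slope of the long-time average.

The proofs use the randomness of both phases, and do not cover time-periodic flows or the single-phase map of [6]. They give no numerical value for $\delta$. The exact snapshot exponent remains open, except where all orbits are swept into the resetting domains, as in the last example.
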